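\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[K\"ahler-Ricci flow with vanishing Futaki invariant]{A short proof of Zhang's convergence theorem for the K\"ahler-Ricci flow with vanishing Futaki invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Z.L. Zhang proved that the K\"ahler-Ricci flow on a Fano manifold with vanishing Futaki invariant converges exponentially, provided that the initial metric has small Ricci potential and a spectral gap, with bounds on its diameter and from below on its bisectional curvature. We give a short proof. The maximum principle keeps the evolving metric $C^0$ close to the initial one, so the gap persists by the min-max principle. Neither estimates of eigenfunctions nor Perelman's estimates are needed.
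\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Z.L. Zhang's paper \cite{Zh2}. The complex structure is fixed throughout, and convergence means smooth convergence of the metrics themselves, with no use of automorphisms.

Let $(M,g,J)$ be a compact connected K\"ahler manifold of complex dimension $n$ and volume $\V$, with K\"ahler form in $\pi c_1(M;J)$. Its Ricci potential is the real function $u$ defined by
\begin{equation}\label{RP}
R_{i\bar j}+\partial_i\partial_{\bar j}u=g_{i\bar j},\qquad
d\mu:=\frac{1}{\V}e^{-u}dv\ \text{ has total mass }1.
\end{equation}
The operator $L=-\triangle+g^{i\bar j}\nabla_iu\nabla_{\bar j}$ is self-adjoint on the complex Hilbert space $L^2(d\mu)$. Its positive eigenvalues are at least $1$, and the eigenvalue $1$ comes from holomorphic vector fields. We write $\lambda(g)$ for the smallest eigenvalue greater than $1$, which is the ``second'' eigenvalue of \cite{Zh2}.

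For an initial metric $g_0$ of this kind, with Ricci potential $u_0$, the K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad g(0)=g_0,
\end{equation}
has a solution for all $t\geq0$, by Cao \cite{Ca}. The following is Theorem 1.1 of \cite{Zh2}.

\begin{theorem}\label{main}
For every dimension $n$ and all $\delta,\Lambda,D>0$ there is an $\epsilon>0$ with the following property. Let $(M,g_0,J)$ be a compact K\"ahler manifold of dimension $n$ with K\"ahler form in $\pi c_1(M;J)$, and suppose that the Futaki invariant of this class is zero. If
\begin{equation}\label{hyp}
\begin{gathered}
bisc.(M,g_0)\geq-\Lambda,\qquad\diam(M,g_0)\leq D,\\
\lambda(g_0)\geq1+\delta,\qquad\|\nabla u_0\|_{C^0}\leq\epsilon,
\end{gathered}
\end{equation}
then the solution of {\rm(\ref{KRF})} converges in $C^\infty$, at an exponential rate, to a K\"ahler-Einstein metric $(g_\infty,J)$.
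\end{theorem}

\begin{remark}
As in \cite{Zh2}, the constant $\epsilon$ depends on the dimension. There $n$ is left implicit in the statement and is listed among the parameters of the constants in \S2.3.
\end{remark}

The difficulty is to preserve the gap $\lambda>1$ for all time. In \cite{Zh2} the metrics $g(t)$ are shown to be equivalent to $g_0$ up to a large constant, which is too coarse for a direct comparison of eigenvalues. The eigenvalue is therefore differentiated in time. To bound its derivative, Zhang uses a uniform Sobolev inequality, a gradient estimate for eigenfunctions proved by Moser iteration, and a space-time estimate of $\nabla\bar\nabla u$. The conclusion is then drawn from the convergence theorem of \cite{Zh1}, which rests on Perelman's estimates.

We avoid all these steps by one observation. While the K\"ahler and Ricci potentials are small, the classical $C^2$ estimate holds with a constant \emph{close to $1$} (Lemma \ref{pinch}). The multiplicity of the eigenvalue $1$ does not depend on the metric, so min-max then gives the gap at once. A second simplification is to measure $e^u-1$ in place of $u$. The vanishing of the Futaki invariant makes this function exactly orthogonal to the eigenvalues $0$ and $1$, so the modified Poincar\'e inequality of \cite[Proposition 3.1]{Zh1} is not needed.

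Let us indicate where the ingredients come from. The overall scheme, a continuity argument in time combined with exponential decay, is that of Chen, Li and Wang \cite{ChLiWa}, Chen and Li \cite{ChLi}, and Zhang \cite{Zh2}. The use of the Futaki invariant to obtain decay goes back to Chen and Tian \cite{ChTi}. The orthogonality in Lemma \ref{decay} is a known form of the Futaki invariant, familiar from work on the Ding functional; see \cite{CHT} and \cite[(2.11)]{Kl}. Lemma \ref{smooth} is Bando's smoothing argument \cite{Ba}, and its combination with a volume bound follows Phong, Song, Sturm and Weinkove \cite{PSSW}. Lemma \ref{pinch} starts from the inequality of Aubin and Yau \cite{Au,Ya}, in Cao's parabolic form \cite{Ca}. Sharp trace and determinant bounds were used to prove $C^0$ closeness of metrics by Tosatti, Weinkove and Yang \cite{TWY}, in the study of collapsing. Eigenvalues of nearby or equivalent metrics are compared in \cite[Lemma 5.1]{ChLi} and by Guo, Phong and Sturm \cite{GPS}. Our contribution is to combine these ideas so that the gap never has to be followed along the flow. We use no result of \cite{Zh1} or \cite{Zh2}.

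The proof of Theorem \ref{main} occupies \S2, and \S3 records what else it shows.

\section{Proof of Theorem \ref{main}}

Let $(M,g_0,J)$ be as in the theorem, with $\epsilon$ still to be chosen. We may assume $\delta\leq1$. We write $\|\cdot\|$ for the supremum norm on $M$. Our conventions are $\triangle=g^{i\bar j}\partial_i\partial_{\bar j}$ and $|\nabla f|^2=g^{i\bar j}\partial_if\,\partial_{\bar j}f$ for real $f$, so that $df$ has Riemannian length $2|\nabla f|$. The curvature hypothesis is used in the form $R_{i\bar ik\bar k}(g_0)\geq-\Lambda$ in every unitary frame. In particular $\Ric(g_0)\geq-n\Lambda g_0$.

Let $u=u(t)$ and $\mu=\mu_t$ be defined by (\ref{RP}) for $g=g(t)$, and put
\[
a(t)=\int_Mu\,d\mu,\qquad\phi(t)=\int_0^t(u-a)\,ds.
\]
The flow reads $\partial_tg_{i\bar j}=\partial_i\partial_{\bar j}u$. Differentiating (\ref{RP}) gives
\begin{equation}\label{evol}
\partial_tu=\triangle u+u-a,\qquad\partial_t\,dv=\triangle u\,dv,\qquad\partial_t\,d\mu=-(u-a)\,d\mu.
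\end{equation}
Integrating in time, we obtain
\begin{equation}\label{pot}
g_{i\bar j}=(g_0)_{i\bar j}+\partial_i\partial_{\bar j}\phi,\qquad d\mu_t=e^{-\phi}d\mu_0,\qquad\log\frac{\det g}{\det g_0}=u-u_0-\phi.
\end{equation}
The normalization (\ref{RP}) forces $u(t)$ to vanish somewhere. Hence $\|u\|\leq\osc u$ at all times, and
\begin{equation}\label{initial}
\|u_0\|\leq2D\epsilon.
\end{equation}

Besides textbook tools, we quote two results.

\smallskip
\noindent{\bf(A)} (Futaki \cite[\S2.4]{Fu}.) For any K\"ahler metric in $\pi c_1(M;J)$, the kernel of $L$ consists of the constants and all other eigenvalues are at least $1$. The map $\theta\mapsto X_\theta=g^{i\bar j}\partial_{\bar j}\theta\,\partial_i$ is an isomorphism from $\ker(L-1)$ onto the space of holomorphic vector fields. The Futaki invariant $F(X)=\int_MX(u)\,dv$ of such a field is independent of the metric in the class.

\smallskip
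\noindent{\bf(B)} (Parabolic Calabi estimates, as in \cite[Corollary 1.2]{ShWe}.) If K\"ahler metrics $\tilde g(\tau)$, $0\leq\tau\leq\frac12$, satisfy $\partial_\tau\tilde g=-\Ric(\tilde g)$ and $K^{-1}g_0\leq\tilde g\leq Kg_0$, then $\|\tilde g(\frac12)\|_{C^k(g_0)}\leq C(k,K,g_0)$ for all $k$.

\subsection{Preliminary lemmas}

Set
\[
w=e^u-1,\qquad Y(t)=\int_Mw^2d\mu=\frac1{\V}\int_Me^udv-1.
\]

\begin{lemma}\label{decay}
At any time when $\|u\|\leq\sigma$, we have
\[
\frac{dY}{dt}\leq-2\big(\lambda(g)-e^{2\sigma}\big)Y.
\]
\end{lemma}

\begin{proof}
Clearly $\int w\,d\mu=0$. If $L\theta=\theta$, then $\int\theta\,d\mu=0$ and $X_\theta(u)=\theta+\triangle\theta$, so
\[
\int_M\theta w\,d\mu=\frac1{\V}\int_M\theta\,dv=\frac1{\V}F(X_\theta)=0.
\]
Thus $w$ is orthogonal to all eigenfunctions with eigenvalue below $\lambda(g)$, and $\int|\nabla w|^2d\mu\geq\lambda(g)Y$. By (\ref{evol}) and an integration by parts,
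\[
\frac{dY}{dt}=\frac1{\V}\int_Me^u(2\triangle u+u-a)\,dv=-2\int_M|\nabla w|^2d\mu+\int_M(u-a)e^{2u}d\mu.
\]
For $|p|,|q|\leq\sigma$ we have $|p-q|\leq e^\sigma|e^p-e^q|$ and $e^p+e^q\leq2e^\sigma$. The last integral is therefore
\begin{multline*}
\frac12\iint\big(u(x)-u(y)\big)\big(e^{2u(x)}-e^{2u(y)}\big)\,d\mu(x)d\mu(y)\\
\leq e^{2\sigma}\iint\big(w(x)-w(y)\big)^2d\mu(x)d\mu(y)=2e^{2\sigma}Y.\qedhere
\end{multline*}
\end{proof}

\begin{lemma}\label{smooth}
We have $\|u(t)\|\leq6\|u_0\|$ for $t\leq1$, and $\|\nabla u(t)\|\leq2\|u(t-1)\|$ for $t\geq1$.
\end{lemma}

\begin{proof}
Fix $s\geq0$. By (\ref{evol}), the function $f(t)=e^{s-t}u(t)+\int_s^te^{s-\tau}a(\tau)\,d\tau$ solves $\partial_tf=\triangle f$ with $f(s)=u(s)$. The Bochner formula and (\ref{KRF}) give
\[
(\partial_t-\triangle)|\nabla f|^2=-|\nabla\nabla f|^2-|\nabla\bar\nabla f|^2-|\nabla f|^2\leq0,
\]
while $(\partial_t-\triangle)f^2=-2|\nabla f|^2$. By the maximum principle,
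\[
f^2+2(t-s)|\nabla f|^2\leq\|u(s)\|^2\qquad\text{for }t\geq s.
\]
Taking $s=0$ gives $\|u(t)\|\leq\osc u(t)\leq2e^t\|u_0\|$. Taking $s=t-1$ gives $\|\nabla u(t)\|\leq\frac{e}{\sqrt2}\|u(t-1)\|$.
\end{proof}

\subsection{A sharp $C^2$ estimate of the K\"ahler potential}

We shall work on time intervals on which
\begin{equation}\label{small}
\|u(t)\|+\|\phi(t)\|\leq\sigma\qquad\text{for all }t\in[0,T].
\end{equation}

\begin{lemma}\label{pinch}
For every $\eta>0$ there is $\sigma_0=\sigma_0(n,\Lambda,\eta)>0$ such that {\rm(\ref{small})}, with $\sigma\leq\sigma_0$, implies
\begin{equation}\label{close}
e^{-\eta}g_0\leq g(t)\leq e^\eta g_0\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the eigenvalues of $g$ with respect to $g_0$, and put $P=\tr_{g_0}g=\sum x_i$ and $S=\tr_gg_0=\sum x_i^{-1}$. We first recall the Aubin-Yau computation. At the center of normal coordinates for $g_0$ in which $g$ is diagonal,
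\[
(\partial_t-\triangle)P=P-\sum_{i,k}R_{i\bar ik\bar k}(g_0)\frac{x_k}{x_i}-\sum_{i,j,k}\frac{|\partial_kg_{i\bar j}|^2}{x_ix_j}.
\]
Since $\partial_iP=\sum_k\partial_kg_{i\bar k}$, the Cauchy-Schwarz inequality shows that the terms with $j=k$ in the last sum add up to at least $|\nabla P|^2/P$. Hence
\begin{equation}\label{AY}
(\partial_t-\triangle)\log P\leq1+\Lambda S.
\end{equation}

Below, $o(1)$ denotes a quantity that tends to $0$ with $\sigma$, at a rate depending only on $n$ and $\Lambda$. By (\ref{pot}) and (\ref{small}) we have $|\sum\log x_i|\leq2\sigma$. The function $y-1-\log y$ is nonnegative on $(0,\infty)$ and is small only for $y$ near $1$. Summing it over $y=x_i$, or over $y=x_i^{-1}$, we see that at any point
\begin{equation}\label{AMGM}
P\leq n+o(1)\ \text{ or }\ S\leq n+o(1)\quad\Longrightarrow\quad x_i=1+o(1)\ \text{ for all }i.
\end{equation}

Assume $\Lambda\sqrt\sigma<1$, and consider on $M\times[0,T]$ the function
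\[
Q=\log P-\frac{\phi}{\sqrt\sigma}.
\]
We claim that $P\leq n+o(1)$ at a maximum point of $Q$. If this point has $t=0$, then $P=n$. Otherwise we use (\ref{AY}), together with $\triangle\phi=n-S$ and $|\partial_t\phi|=|u-a|\leq2\sigma$, to get
\[
0\leq\sqrt\sigma\,(\partial_t-\triangle)Q\leq\sqrt\sigma\,(1+\Lambda S)+2\sigma+n-S.
\]
So $S\leq(n+\sqrt\sigma+2\sigma)/(1-\Lambda\sqrt\sigma)=n+o(1)$ at this point, and the claim follows from (\ref{AMGM}).

Since $|Q-\log P|\leq\sqrt\sigma$, we conclude that $P\leq e^{2\sqrt\sigma}(n+o(1))=n+o(1)$ on all of $M\times[0,T]$. By (\ref{AMGM}) again, $x_i=1+o(1)$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $\eta\in(0,1]$, and then $0<\sigma\leq\min(1,\sigma_0(n,\Lambda,\eta))$, so small that
\begin{equation}\label{choice}
e^{-\eta-2\sigma}(1+\delta)-e^{2\sigma}\geq\frac\delta2.
\end{equation}
These constants depend only on $n,\delta$ and $\Lambda$.

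\begin{claim}\label{key}
There is $C_0=C_0(n,\Lambda,D)\geq1$ such that {\rm(\ref{small})} implies
\begin{equation}\label{exp}
\|u(t)\|\leq C_0e^{-\delta t/2}\|u_0\|\qquad\text{for all }t\in[0,T].
\end{equation}
\end{claim}

\begin{proof}
Let $h$ be the complex dimension of the space of holomorphic vector fields. By (A), for every $t$ exactly $h+1$ eigenvalues of $L$, counted with multiplicity, lie below $\lambda(g(t))$. So by the min-max principle
\[
\lambda(g(t))=\inf_{E}\ \sup_{0\neq f\in E}\ \frac{\int_M|\bar\partial f|^2_{g(t)}\,d\mu_t}{\int_M|f|^2\,d\mu_t},
\]
where $E$ runs over the $(h+2)$-dimensional subspaces of $C^\infty(M,\mathbb C)$. For $t\leq T$ we have $g(t)\leq e^\eta g_0$ by Lemma \ref{pinch}, and $e^{-\sigma}\mu_0\leq\mu_t\leq e^\sigma\mu_0$ by (\ref{pot}). Comparing the quotients gives
\[
\lambda(g(t))\geq e^{-\eta-2\sigma}\lambda(g_0)\geq e^{-\eta-2\sigma}(1+\delta).
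\]
Lemma \ref{decay} and (\ref{choice}) now yield $Y(t)\leq e^{-\delta t}Y(0)$. As $|u|\leq e^\sigma|w|$ and $|w|\leq e^\sigma|u|$, it follows that
\begin{equation}\label{L2}
\|u(t)\|_{L^2(d\mu_t)}\leq8e^{-\delta t/2}\|u_0\|.
\end{equation}

Next let $1\leq t\leq T$, and let $B$ be the $g_0$-ball of radius $\frac1{32}$ about a maximum point of $|u(t)|$. By the Bishop-Gromov theorem for $g_0$,
\[
\mu_t(B)\geq e^{-2}\,\frac{\Vol_{g_0}(B)}{\V}\geq\kappa
\]
for some $\kappa=\kappa(n,\Lambda,D)\in(0,1]$. By (\ref{close}) and Lemma \ref{smooth}, the Lipschitz constant of $u(t)$ with respect to $g_0$ is at most $2e^{\eta/2}\|\nabla u(t)\|\leq8\|u(t-1)\|$. Therefore
\begin{equation}\label{rec}
\|u(t)\|\leq\frac14\|u(t-1)\|+\inf_B|u(t)|\leq\frac14\|u(t-1)\|+\kappa^{-1/2}\|u(t)\|_{L^2(d\mu_t)}.
\end{equation}

Let $N$ be the maximum of $e^{\delta t/2}\|u(t)\|$ over $[0,T]$, and note that $e^{\delta/2}\leq2$. If $N$ is attained at a time $t\leq1$, then $N\leq12\|u_0\|$ by Lemma \ref{smooth}. Otherwise (\ref{L2}) and (\ref{rec}) give $N\leq\frac12N+8\kappa^{-1/2}\|u_0\|$. In both cases (\ref{exp}) holds with $C_0=16\kappa^{-1/2}$.
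\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon$ so that $2D\epsilon\,C_0(1+4/\delta)<\sigma$. By (\ref{initial}), the inequality in (\ref{small}) is strict at $t=0$. If (\ref{small}) holds on $[0,T]$, then Claim \ref{key} and $|\partial_t\phi|\leq2\|u\|$ give
\[
\|u(t)\|+\|\phi(t)\|\leq C_0\Big(1+\frac4\delta\Big)\|u_0\|<\sigma\qquad\text{for all }t\in[0,T].
\]
So there is no first time at which equality occurs in (\ref{small}). Consequently (\ref{close}) and (\ref{exp}) hold for all $t\geq0$.

It remains to pass to higher derivatives. From here on, constants may depend on $g_0$, and $C^k$ norms are taken with respect to $g_0$. For any $s\geq0$, the metrics
\[
\tilde g(\tau)=(1-\tau)\,g\big(s-\log(1-\tau)\big),\qquad0\leq\tau\leq\tfrac12,
\]
satisfy the hypotheses of (B) with $K=2e^\eta$. Thus $g(t)$ is bounded in every $C^k$, uniformly in $t$. The same is then true of $\partial\bar\partial u=g-\Ric(g)$, and of $u$ by the Schauder estimates for the Laplacian of $g_0$. Interpolation with (\ref{exp}) gives
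\[
\|\partial_tg\|_{C^k}\leq C_k\|u\|_{C^{k+2}}\leq C_k'\,\|u\|^{1/2}\,\|u\|_{C^{2k+4}}^{1/2}\leq C_k''\,e^{-\delta t/4}.
\]
Hence $g(t)$ converges exponentially in every $C^k$. By (\ref{close}) the limit $g_\infty$ is a K\"ahler metric on $(M,J)$, and letting $t\to\infty$ in (\ref{KRF}) gives $\Ric(g_\infty)=g_\infty$.
\end{proof}

\section{Further remarks}

\begin{remark}
The bound on $\nabla u_0$ entered only through (\ref{initial}). Theorem \ref{main} therefore remains true if the last condition in (\ref{hyp}) is replaced by $\|u_0\|_{C^0}\leq\epsilon$.
\end{remark}

\begin{remark}
The proof also locates the limit. The constant $\eta$ may be taken as small as we wish, at the cost of decreasing $\epsilon$, and then $e^{-\eta}g_0\leq g_\infty\leq e^\eta g_0$. Moreover $g_\infty=g_0+\partial\bar\partial\phi_\infty$, where $\|\phi_\infty\|_{C^0}\leq4C_0\delta^{-1}\|u_0\|_{C^0}$ for $\delta\leq1$.
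\end{remark}

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) 102 (1978), 63--95.

\bibitem{Ba} S. Bando, \emph{The K-energy map, almost Einstein K\"ahler metrics and an inequality of the Miyaoka-Yau type}, T\^ohoku Math. J. 39 (1987), 231--235.

\bibitem{Ca} H.D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem{ChLi} X.X. Chen and H.Z. Li, \emph{Stability of K\"ahler-Ricci flow}, J. Geom. Anal. 20 (2010), 306--334; arXiv:0801.3086.

\bibitem{ChLiWa} X.X. Chen, H.Z. Li and B. Wang, \emph{K\"ahler-Ricci flow with small initial energy}, Geom. Funct. Anal. 18 (2009), 1525--1563.

\bibitem{ChTi} X.X. Chen and G. Tian, \emph{Ricci flow on K\"ahler-Einstein surfaces}, Invent. Math. 147 (2002), 487--544.

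\bibitem{CHT} T.C. Collins, T. Hisamoto and R. Takahashi, \emph{The inverse Monge-Amp\`ere flow and applications to K\"ahler-Einstein metrics}, J. Differential Geom. 120 (2022), 51--95.

\bibitem{Fu} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem{GPS} B. Guo, D.H. Phong and J. Sturm, \emph{K\"ahler-Einstein metrics and eigenvalue gaps}, arXiv:2001.05794.

\bibitem{Kl} N. Klemyatin, \emph{A priori estimates for parabolic Monge-Amp\`ere equations on Fano manifolds}, arXiv:2612.05726.

\bibitem{PSSW} D.H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields}, J. Differential Geom. 81 (2009), 631--647.

\bibitem{ShWe} M. Sherman and B. Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. 257 (2012), 491--501; arXiv:1107.1853.

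\bibitem{TWY} V. Tosatti, B. Weinkove and X.K. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018), 653--698; arXiv:1408.0161.

\bibitem{Ya} S.T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{Zh1} Z.L. Zhang, \emph{K\"ahler Ricci flow on Fano manifolds with vanished Futaki invariants}, arXiv:1010.5959.

\bibitem{Zh2} Z.L. Zhang, \emph{K\"ahler Ricci flow with vanished Futaki invariant}, arXiv:1011.4799.

\end{thebibliography}

\end{document}
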